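# Central limit theorems for scrambled digital nets, with exact rates for quantiles and expected shortfall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that nested uniform scrambling of digital $(t,m,d)$-nets, including Sobol' points in every dimension, gives asymptotically normal integral estimates. This holds for every nonconstant integrand in the usual mixed Sobolev space, for higher-order scrambled nets, and for integrands with jumps or kinks in general position. In each case we find the exact order of the variance. Asymptotic normality was previously known only for $t=0$ and smooth integrands. We also prove the conjecture of He and Wang that the scrambled-net quantile has mean squared error $o(1/N)$. Under mild geometric conditions, the quantile and expected shortfall estimates are asymptotically normal, with mean squared errors of exact order $N^{-1-1/d}$ and $N^{-1-3/d}$.

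## 1. Introduction

### 1.1 Setting

Fix integers $b\ge2$, $t\ge0$ and $d\ge1$, and let $N=b^m$. For $k\in\mathbb N_0^d$ put $|k|=\sum_j k_j$. A *box of shape $k$* is a product of $b$-adic intervals of lengths $b^{-k_j}$. Points $a_1,\dots,a_N$, viewed as $d$-tuples of digit strings, form a *$(t,m,d)$-net* if every box of volume $b^{t-m}$ contains $b^t$ of them. One such net is given for each large $m$, and all limits are as $m\to\infty$.

A *nested uniform scramble* [O1] applies to each digit a uniform random permutation, chosen independently for each string of preceding digits. Let $\pi_1,\dots,\pi_d$ be independent scrambles, and set

$$x_i=(\pi_1a_{i1},\dots,\pi_da_{id}),\qquad \hat\mu=\frac1N\sum_{i=1}^Nf(x_i),\qquad \mu=\int_{[0,1]^d}f .$$

Each $x_i$ is uniformly distributed, and the $x_i$ again form a $(t,m,d)$-net.

Call a net *homogeneous* if, for every $k$, all nonempty boxes of shape $k$ contain the same number $n(k)$ of points. Every digital net is homogeneous, because the nonempty fibres of a linear map have equal size. This includes the nets of Sobol', Faure and Niederreiter, and polynomial lattices. Every $(0,m,d)$-net is also homogeneous.

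Let $Z$ be standard normal, let $d_W$ be the $1$-Wasserstein distance, and put

$$\mathcal D_m(f)=d_W\Big(\frac{\hat\mu-\mu}{\sqrt{\operatorname{Var}\hat\mu}},\,Z\Big).$$

For $u\subseteq[d]=\{1,\dots,d\}$ write $\partial^u=\prod_{j\in u}\partial_j$.

### 1.2 Previous results

Owen proved that $\operatorname{Var}\hat\mu=o(1/N)$ for $f\in L^2$ [O2], and that $\operatorname{Var}\hat\mu=O(N^{-3}m^{d-1})$ for smooth $f$ [O3, O4]. Dick [D] obtained $O(N^{-2\alpha-1+\epsilon})$ for scrambled nets of order $\alpha$. He and Wang [HW1] proved $O(N^{-1-1/d})$ for indicators of sets whose boundary has finite Minkowski content.

Loh [L] proved a central limit theorem for $t=0$ and integrands with a nonzero Hölder continuous mixed derivative. Basu and Mukherjee [BM] extended it to other product domains, again for $t=0$. Sobol' sequences have $t=0$ only for $d\le2$. For discontinuous integrands, He and Zhu [HZ] posed the problems of proving asymptotic normality and a matching variance lower bound.

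These gaps matter for error estimation [O5]. Student intervals based on a few independent scrambles work well empirically [LNOT]. The general guarantees, however, let the number of scrambles grow [NT]. Pan [P] justifies different intervals for linearly randomized nets and infinitely differentiable integrands.

For quantiles, He and Wang [HW2] proved a deterministic error bound $O(N^{-1/d})$ and conjectured that scrambling gives mean squared error $o(1/N)$. For expected shortfall they proved mean squared error $o(1/N)$, and $O(N^{-1-1/(2d-1)+\epsilon})$ under stronger conditions.

### 1.3 New results

**Theorem 1 (smooth integrands).** *Let the nets be homogeneous.*

*(a) Let $f$ be nonconstant, with weak derivatives $\partial^uf\in L^2$ for all $u\subseteq[d]$. Let $s$ be the largest $|u|$ for which $\int\partial^uf\,dx_{[d]\setminus u}$ is a nonzero function of $x_u$. Then*

$$\operatorname{Var}\hat\mu\asymp N^{-3}m^{s-1},\qquad \mathcal D_m(f)\to0 .$$

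*If all $\partial^uf$ are bounded, then $\mathcal D_m(f)=O(\sqrt{(\log m)/m})$.*

*(b) Let $d=\alpha d_0$ for positive integers $\alpha,d_0$. Suppose that $f_0$ has continuous mixed derivatives on $[0,1]^{d_0}$ up to order $\alpha$ in each variable, and that $\partial_1^\alpha\cdots\partial_{d_0}^\alpha f_0\not\equiv0$. Let $f$ be $f_0$ composed with digit interlacing of order $\alpha$, so that $\hat\mu$ is Dick's estimator of $\int f_0$. Then*

$$\operatorname{Var}\hat\mu\asymp N^{-2\alpha-1}m^{d-1},\qquad \mathcal D_m(f)=O(\sqrt{(\log m)/m}).$$

For $0\le r\le d-1$, let $\mathcal B_r$ consist of the functions with $\partial^uf\in L^\infty$ for $|u|\le r$ and $\partial^uf\in BV((0,1)^d)$ for $|u|=r$. Here $BV$ means that the distributional gradient is a finite measure; it does not refer to Hardy–Krause variation. Thus $\mathcal B_0$ contains the indicators of all sets of finite perimeter, and $\mathcal B_1$ contains all Lipschitz functions with $BV$ gradient.

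Call $x\in(0,1)^d$ an *oblique point of order $r$* if

$$\eta^{-r}\big(f(x+\eta y)-P(\eta y)\big)\longrightarrow\beta\,(\zeta\cdot y)_+^r\quad\text{in }L^1_{\rm loc}(dy)\text{ as }\eta\downarrow0$$

for some polynomial $P$ of degree at most $r$, some $\beta\ne0$, and some vector $\zeta$ with no zero component. We use the convention $z_+^0=1\{z>0\}$.

For example, suppose that $\phi$ is $C^1$ near an interior zero at which all its partial derivatives are nonzero. Then all nearby zeros are oblique of order $0$ for $1\{\phi\le0\}$, and of order $1$ for $(-\phi)_+$. These zeros have positive Hausdorff measure $\mathcal H^{d-1}$.

**Theorem 2 (jumps and kinks).** *Let $d\ge2$ and $f\in\mathcal B_r$, and let $O$ be the set of oblique points of order $r$.*

*(a) For all nets, $\operatorname{Var}\hat\mu=O(N^{-1-(2r+1)/d})$.*

*(b) If the nets are homogeneous and $\mathcal H^{d-1}(O)>0$, then*

$$\operatorname{Var}\hat\mu\asymp N^{-1-(2r+1)/d},\qquad \mathcal D_m(f)\to0 .$$

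*If also the $\partial^uf$ with $|u|=r$ have uniformly bounded variation on almost all axis-parallel lines, then $\mathcal D_m(f)=O(N^{-c})$ for some $c>0$.*

*(c) If $r=0$ and $\mathcal H^{d-1}(O)=0$, then $\operatorname{Var}\hat\mu=o(N^{-1-1/d})$.*

Now let $X=\phi(U)$, with $U$ uniform on the cube. Let $F$ be the distribution function of $X$, and let $\hat F$ be the empirical distribution function of the values $\phi(x_i)$. For $0<p<1$, define the quantile, the expected shortfall and their estimates as in [HW2]:

$$v=F^{-1}(p),\quad e=v-\frac1p\mathbb E(v-X)_+,\quad \hat v=\hat F^{-1}(p),\quad \hat e=\hat v-\frac1{pN}\sum_i(\hat v-\phi(x_i))_+ .$$

**Theorem 3 (quantiles and expected shortfall).** *Assume that $\mathbb EX^2<\infty$ and that $F$ has a derivative $\lambda>0$ at $v$.*

*(a) For all nets, every $\epsilon>0$ and all large $N$,*

$$\Big\|\hat v-v+\frac{\hat F(v)-p}{\lambda}\Big\|_2\le\epsilon\|\hat F(v)-p\|_2+\frac{C_\epsilon}N .\tag{1}$$

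*Moreover, $\mathbb E(\hat v-v)^2$ and $\mathbb E(\hat e-e)^2$ are both $o(1/N)$.*

*(b) Let $d\ge2$, let the nets be homogeneous, and let $\{\phi\le v\}$ have finite perimeter. Suppose that $\phi$ is $C^1$ near some interior point where $\phi=v$ and all its partial derivatives are nonzero. Then*

$$\mathbb E(\hat v-v)^2\asymp N^{-1-1/d},\qquad (\hat v-v)/\|\hat v-v\|_2\Rightarrow Z .$$

*(c) Suppose in addition that $\phi$ is a difference of Lipschitz convex functions, as is the case for $\phi\in C^2([0,1]^d)$. Then*

$$\mathbb E(\hat e-e)^2\asymp N^{-1-3/d},\qquad (\hat e-e)/\|\hat e-e\|_2\Rightarrow Z .$$

The continuous mapping theorem gives the following consequence.

**Corollary 4.** *In Theorems 1, 2(b), 3(b) and 3(c), take any fixed number, at least two, of independent scrambles. The Student confidence interval formed from the resulting estimates has asymptotically exact coverage.*

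All the limit theorems come from one normal approximation bound, Theorem 7. We condition on the first few levels of the scramble. This turns the error into a sum of degenerate functions of independent subtrees, and homogeneity makes its conditional variance deterministic. Normality then reduces to operator norm bounds for matrices of Haar coefficients. For smooth integrands these norms are small because many scales contribute. For jumps and kinks they are small because the matrices are sparse.

## 2. Haar expansion and moments

Write $S(f)=N(\hat\mu-\mu)$. In Sections 2 and 3, constants depend only on $b,t,d$ and on moment exponents. Later they may depend on the integrand, but never on $m$.

We use the Haar decomposition, as in [O2]. Let $E_l$ average over $b$-adic intervals of length $b^{-l}$. Put $\Delta_l=E_l-E_{l-1}$, with $E_{-1}=0$, and let

$$f_k=(\Delta_{k_1}\otimes\dots\otimes\Delta_{k_d})f .$$

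A $b$-adic interval of length $b^{1-l}$ has *level* $l\ge1$. Add a symbol $*$ of level $0$, which as a set stands for $[0,1)$. A *cell* is a tuple $R=(R_1,\dots,R_d)$ of intervals and symbols $*$, not all $*$. It has a level $k\in\mathbb N_0^d$ and an *active set* $u=\{j:k_j>0\}$. As a set, $R$ is a box of shape $k-1_u$. Its *children* are the boxes of shape $k$ inside it.

The function $f_R=1_Rf_k$ is constant on children, and its values sum to zero along each active direction. Put $\xi_R=\sum_if_R(x_i)$. Then $S(f)=\sum_R\xi_R$ in $L^2$.

If $|k|\le m-t$, the net property gives $\xi_R=0$. Otherwise $R$ contains at most $b^{t+d}$ points. In both cases,

$$\xi_R^2\le C\sum_if_R(x_i)^2,\qquad |\xi_R|\le C\|f_R\|_\infty .\tag{2}$$

A nested uniform scramble is a Haar-distributed automorphism of the $b$-ary tree. Hence $\pi_j^{-1}$ is also a nested uniform scramble. Let $\omega_{j,I}$ be the permutation that $\pi_j^{-1}$ applies to the children of the interval $I$. These permutations are independent and uniform, and they have the following property.

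> **(M)** The variable $\xi_R$ depends only on the $\omega_{j,I}$ with $j$ active and $I\supseteq R_j$. For each active $j$, its average over $\omega_{j,R_j}$ alone is zero.

Indeed, $\xi_R=\sum_Kf_R(K)\,\#\{i:a_i\in\pi^{-1}K\}$, where $K$ runs over the children of $R$. Averaging over $\omega_{j,R_j}$ makes the count independent of the position of $K$ in direction $j$.

By (M), distinct $\xi_R$ are orthogonal: in a coordinate where two cells differ, average over the permutation of the deeper interval, or of either one if their levels agree. For a set $\mathcal R$ of cells put $S_{\mathcal R}=\sum_{R\in\mathcal R}\xi_R$. Then

$$\mathbb ES_{\mathcal R}^2\le CN\sum_{R\in\mathcal R,\ |k(R)|>m-t}\|f_R\|_2^2 .\tag{3}$$

In particular, $\operatorname{Var}S(f)=o(N)$ for $f\in L^2$.

Fix $j$, group the terms of $S_{\mathcal R}$ according to $R_j$, and list the groups by increasing level. By (M), they are martingale differences given the other scrambles. By Burkholder's inequality [B], changing their signs changes the $L^q$ norm by at most a constant factor. Apply this in each coordinate, average over $d$ independent families of random signs, and use Khintchine's inequality in each family. For finite $\mathcal R$ and $2\le q<\infty$, this gives the first of the following inequalities. The second follows in the same way from $f=\sum_kf_k$.

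$$\|S_{\mathcal R}\|_q\le C\Big\|\Big(\sum_{R\in\mathcal R}\xi_R^2\Big)^{1/2}\Big\|_q,\qquad \Big\|\Big(\sum_kf_k^2\Big)^{1/2}\Big\|_q\le C\|f\|_q .\tag{4}$$

**Lemma 5 (Rosenthal inequality).** *For every $(t,m,d)$-net and $2\le q<\infty$,*

$$\|S(f)\|_q\le C\big(N^{1/2}\|f\|_2+N^{1/q}\|f\|_q\big).$$

*Proof.* By density we may assume that $f$ has a finite Haar expansion. Put $g=\sum_kf_k^2$. By (2) and (4),

$$\|S(f)\|_q^2\le C\Big\|\sum_ig(x_i)\Big\|_{q/2}\le C\big(N\|f\|_2^2+\|S(g)\|_{q/2}\big).$$

Suppose first that $q\le4$. As in [OR], interpolate between $\|S(g)\|_1\le2N\|g\|_1$ and $\|S(g)\|_2\le CN^{1/2}\|g\|_2$. This gives $\|S(g)\|_{q/2}\le CN^{2/q}\|g\|_{q/2}\le CN^{2/q}\|f\|_q^2$, as required.

For $q>4$, assume inductively the lemma for $q/2$. With (4) it gives

$$\|S(g)\|_{q/2}\le C\big(N^{1/2}\|f\|_4^2+N^{2/q}\|f\|_q^2\big).$$

Finally, $N^{1/4}\|f\|_4\le\max(N^{1/2}\|f\|_2,N^{1/q}\|f\|_q)$ by Hölder's inequality for the measure $N\,dx$. ∎

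Let $\mathcal G_\ell$ be the $\sigma$-field generated by the $\omega_{j,I}$ of level at most $\ell$. It records the action of the scrambles on the first $\ell$ digits. Call a cell *$\ell$-deep* if all its active levels exceed $\ell$. For $\ell$-deep cells, orthogonality and the first inequality in (4) also hold conditionally on $\mathcal G_\ell$, with the same proofs.

The next lemma is a conditional form of Owen's gain formula [O2].

**Lemma 6.** *For a homogeneous net and $k$ with support $u\neq\emptyset$, put*

$$\Gamma_k=(b-1)^{-|u|}\sum_{u'\subseteq u}(-1)^{|u'|}b^{|u|-|u'|}\,n(k-1_{u'}).$$

*(i) If $d\ell\le m-t$ and $R$ is an $\ell$-deep cell of level $k$, then $\mathbb E[\xi_R^2\mid\mathcal G_\ell]=N\Gamma_k\|f_R\|_2^2$. In particular, $\Gamma_k\ge0$ and $\operatorname{Var}S(f)=N\sum_{k\ne0}\Gamma_k\|f_k\|_2^2$.*

*(ii) If $k^0$ has support $u$ and $|k^0|\ge m$, then $\Gamma_{k^0+i1_u}\ge1$ for some $1\le i\le b^t$.*

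*Proof.* (i) Condition on $\mathcal G_\ell$ and on the value of a point $x_i\in R$. Suppose that $a_{ij}$ and $a_{i'j}$ share exactly $l_j\le\infty$ initial digits. For active $j$ there are three cases:

- If $l_j<k_j-1$, then $x_{i'j}\notin R_j$.
- If $l_j\ge k_j$, then $x_{i'j}$ and $x_{ij}$ lie in the same child of $R_j$.
- If $l_j=k_j-1$, then the child containing $x_{i'j}$ is uniform among the other $b-1$ children.

These choices are independent across $j$. The conditional mean of $f_R(x_{i'})$ is therefore

$$f_R(x_i)\prod_{j\in u}\frac{b\,1\{l_j\ge k_j\}-1\{l_j\ge k_j-1\}}{b-1}.$$

By homogeneity, the products sum over $i'$ to $\Gamma_k$, for every $i$. Hence $\mathbb E[\xi_R^2\mid\mathcal G_\ell]=\Gamma_k\sum_i\mathbb E[f_R(x_i)^2\mid\mathcal G_\ell]$. Given $\mathcal G_\ell$, each $x_i$ is uniform on a cube of side $b^{-\ell}$. Since $d\ell\le m-t$, all these cubes receive equally many points. The last sum is thus $N\|f_R\|_2^2$.

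(ii) The integers $n(k^0+i1_u)$, for $0\le i\le b^t$, are nonincreasing and lie in $[1,b^t]$. So $n(k)=n(k-1_u)$ for some $k=k^0+i1_u$ with $i\ge1$. All the $n(k-1_{u'})$ are then equal, and $\Gamma_k=n(k)\ge1$. ∎

## 3. A normal approximation theorem

For centred $Y\in L^2$ put $\delta(Y)=d_W(Y,\|Y\|_2Z)$. The triangle inequality gives

$$\delta(Y)\le\delta(Y')+2\|Y-Y'\|_2 .\tag{5}$$

Let $\mathcal R$ be a finite set of $\ell$-deep cells. Choose weights $w(R)\ge\|f_R\|_\infty$ on $\mathcal R$, and set $w=0$ elsewhere. Define

$$W^2=\sum_Rw(R)^2,\qquad \iota^2=\max_{j,\ |I|=b^{-\ell}}\ \sum_{R:\ j\text{ active},\ R_j\subseteq I}w(R)^2,$$

where $I$ runs over $b$-adic intervals.

For disjoint nonempty $A,B\subseteq[d]$, arrange the weights of the cells with active set $A\cup B$ as a matrix, with rows indexed by $R_A$ and columns by $R_B$. Call this matrix a *flattening*. Let $\rho$ be the largest $\ell^2$ operator norm of a flattening, with $\rho=0$ if $d=1$. Note that $\iota,\rho\le W$.

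**Theorem 7.** *Suppose that the net is homogeneous and $d\ell\le m-t$. With $\sigma=\|S_{\mathcal R}\|_2$,*

$$\sigma\,\delta(S_{\mathcal R})\le C\big(\rho W+\iota^{1/2}W^{3/2}\big).$$

The quantities $\iota$ and $\rho$ play the roles of influences and contractions in the theory of multilinear forms [dJ, NPR]. Like Loh, we use Stein's method.

*Proof.* Assume $\sigma>0$, and work conditionally on $\mathcal G_\ell$ throughout. By Lemma 6(i), $S=S_{\mathcal R}$ still has mean $0$ and variance $\sigma^2$. A uniform bound for the conditional Wasserstein distance therefore gives the unconditional bound.

**Step 1: independent blocks.** A *block* is a pair $\nu=(j,I)$ with $|I|=b^{-\ell}$. It carries the permutations $\omega_{j,J}$ with $J\subseteq I$. Different blocks carry independent variables. Each $R\in\mathcal R$ determines a set $Q(R)$ of blocks, one for each active coordinate. Put

$$Y_Q=\sum_{R\in\mathcal R:\ Q(R)=Q}\xi_R,\qquad W_Q^2=\sum_{R\in\mathcal R:\ Q(R)=Q}w(R)^2,\qquad W_\nu^2=\sum_{Q\ni\nu}W_Q^2 .$$

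By (M), $Y_Q$ depends only on the blocks in $Q$, and it has mean zero over each of them separately. Also $W_\nu\le\iota$ and $\sum_\nu W_\nu^2\le dW^2$.

Order the blocks, and set

$$D_\nu=\sum_{Q:\ \min Q=\nu}Y_Q,\qquad T_\nu=\sum_{Q\ni\nu}Y_Q,\qquad V=\sum_\nu D_\nu T_\nu .$$

Then $S=\sum_\nu D_\nu$, and orthogonality gives $\mathbb EV=\sum_\nu\mathbb ED_\nu^2=\sigma^2$. By (2) and (4), $\|Y_Q\|_4\le CW_Q$ and $\|T_\nu\|_4\le CW_\nu$.

**Step 2: Stein's method.** The distance $d_W(Y,Z)$ is at most the supremum of $|\mathbb E[Y\psi(Y)-\psi'(Y)]|$ over functions with $\|\psi'\|_\infty\le1$ and $\|\psi''\|_\infty\le2$ [CGS, Lemma 2.4].

The variable $S-T_\nu$ does not depend on block $\nu$, so $\mathbb E[D_\nu\psi((S-T_\nu)/\sigma)]=0$. Subtract these terms and apply Taylor's formula at $S/\sigma$. This gives

$$d_W(S/\sigma,Z)\le\frac{\sqrt{\operatorname{Var}V}}{\sigma^2}+\frac1{\sigma^3}\sum_\nu\mathbb E|D_\nu|T_\nu^2 .$$

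By Cauchy–Schwarz, the last sum is at most $C\sigma(\sum_\nu W_\nu^4)^{1/2}\le C\sigma\iota W$. It remains to prove

$$\operatorname{Var}V\le C(\iota W^3+\rho^2W^2).\tag{6}$$

**Step 3: proof of (6).** The variance of $V$ is at most the sum of

$$|\operatorname{Cov}(Y_{Q^1}Y_{Q^2},\,Y_{Q^3}Y_{Q^4})|$$

over quadruples with $Q^1\cap Q^2\ne\emptyset$ and $Q^3\cap Q^4\ne\emptyset$. The covariance vanishes if some block occurs exactly once. It also vanishes if $Q^1\cup Q^2$ and $Q^3\cup Q^4$ are disjoint.

Classify the remaining quadruples by their *pattern*. This records, in each coordinate, which of the four sets have a block and which of those blocks coincide. There are at most $C$ patterns.

*Case 1: some block $\nu$ occurs at least three times.* Bound the covariance by $C\prod_iW_{Q^i}$. Fix $\nu$, and sum over the other blocks one at a time. Each occurs in at least two factors, and $\sum_y\prod_ig_i(y)\le\prod_i\|g_i\|_{\ell^2}$ whenever there are at least two factors. So the pattern contributes at most

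$$C\sum_\nu W_\nu^3W\le C\iota W^3 .$$

*Case 2: every block used occurs exactly twice.* Some block is shared between $Q^1\cup Q^2$ and $Q^3\cup Q^4$. It lies in just one of $Q^1,Q^2$, so $\mathbb EY_{Q^1}Y_{Q^2}=0$. The covariance is therefore a sum of terms $\mathbb E\,\xi_{R^1}\xi_{R^2}\xi_{R^3}\xi_{R^4}$.

Such a term vanishes unless the two intervals in each block are equal. Otherwise one of them, of maximal level, carries a permutation on which no other factor depends, and (M) applies. Let $y_{ii'}$ be the tuple of intervals shared by $R^i$ and $R^{i'}$. Let $w_i$ be $w$ restricted to cells with the active set of $R^i$. By (2), the pattern contributes at most a constant times

$$\sum_{y_{13},y_{14},y_{23},y_{24}}\Big(\sum_{y_{12}}w_1(y_{12},y_{13},y_{14})\,w_2(y_{12},y_{23},y_{24})\Big)\Big(\sum_{y_{34}}w_3(y_{34},y_{13},y_{23})\,w_4(y_{34},y_{14},y_{24})\Big).$$

The tuples $y_{12}$ and $y_{34}$ are nonempty, as is at least one of the other four. Each bracket is thus a product of two matrices, at least one of which is a flattening. The other has Hilbert–Schmidt norm at most $W$. So each bracket has $\ell^2$ norm at most $\rho W$, and Cauchy–Schwarz bounds the sum by $\rho^2W^2$. This proves (6). ∎

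To estimate $\rho$ we use the *Schur test*: the squared operator norm of a nonnegative matrix is at most its largest row sum times its largest column sum.

## 4. Smooth integrands: proof of Theorem 1

We treat both parts together. Write $z^{(l)}$ for the $l$-th digit of $z$, and put $\gamma(z)=\sum_lz^{(l)}b^{-\alpha l}$. Then

$$f(x)=\Phi(\gamma(x_1),\dots,\gamma(x_d)).$$

In part (a), take $\alpha=1$ and $\Phi=f$. In part (b), take $s=d$ and

$$\Phi(y)=f_0\Big(\Big(\sum_{i=1}^\alpha b^{\alpha-i}y_{(j-1)\alpha+i}\Big)_{j\le d_0}\Big),$$

which is the definition of digit interlacing. Applying $\gamma$ coordinatewise, define

$$g_u(y_u)=\int\partial^u\Phi(y_u,\gamma(x_{[d]\setminus u}))\,dx_{[d]\setminus u}.$$

Then $g_u=0$ for $|u|>s$, and $\|g_u\circ\gamma\|_2>0$ for some $u$ with $|u|=s$. In part (b), the latter holds because interlacing preserves Lebesgue measure.

**Haar coefficients.** Let $\kappa_l(\cdot,y)=\Delta_l1\{y<\gamma(\cdot)\}$ for $y\ge0$. For $k$ with support $u$, the fundamental theorem of calculus in each active variable gives

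$$f_k(x)=\int g_u(y)\prod_{j\in u}\kappa_{k_j}(x_j,y_j)\,dy .$$

We have $|\kappa_l|\le1$. Also, $\kappa_l(z,y)$ vanishes unless $y$ lies in the convex hull of $\gamma(I)$, where $I$ is the level-$l$ interval containing $z$. This hull has length at most $b^{-\alpha(l-1)}$. Hence

$$\|f_k\|_\infty\le Cb^{-\alpha|k|}\|g_u\|_\infty,\qquad\text{and}\qquad \|f_k\|_2\le Cb^{-|k|}\|g_u\|_2\ \text{ if }\alpha=1,\tag{7}$$

with $C$ independent of $f$. The second bound uses Cauchy–Schwarz on each cell.

Furthermore, $\int\kappa_l(z,y)\,dy=(z^{(l)}-\frac{b-1}2)b^{-\alpha l}$. For continuous $g_u$, uniform continuity now gives

$$b^{2\alpha|k|}\|f_k\|_2^2\longrightarrow\Big(\frac{b^2-1}{12}\Big)^{|u|}\|g_u\circ\gamma\|_2^2\qquad\text{as }\min_{j\in u}k_j\to\infty .\tag{8}$$

When $\alpha=1$, (7) extends (8) to all $g_u\in L^2$ by density.

**Variance.** Put $a^2=N^{1-2\alpha}m^{s-1}$. By (3) and (7), $\operatorname{Var}S(f)\le Ca^2$.

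For the lower bound, choose $u$ with $|u|=s$ for which the limit in (8) is positive. There are at least $cm^{s-1}$ vectors $k^0$ with support $u$, with $|k^0|=m$, and with all nonzero entries at least $m/(2d)$. For each of them, Lemma 6(ii) gives $k=k^0+i1_u$ with $\Gamma_k\ge1$. These $k$ are distinct, since $|k|$ determines $i$. By (8), each has $\|f_k\|_2^2\ge cN^{-2\alpha}$. Lemma 6(i) now gives $\operatorname{Var}S(f)\ge ca^2$.

**Normality when the $g_u$ are bounded.** Take $\ell=\lceil2\log_bm\rceil$. Let $\mathcal R$ consist of the $\ell$-deep cells with exactly $s$ active coordinates and $m-t<|k|\le2m$. Take $w(R)=Cb^{-\alpha|k|}$.

For each value of $|k|$ in $(m-t,2m]$, at most $C\ell m^{s-2}$ levels with $f_k\neq0$ have been omitted. So (3) and (7) give

$$\|S(f)-S_{\mathcal R}\|_2^2\le Ca^2\ell/m .$$

There are at most $b^{|k|}$ cells of level $k$, so $W\le Ca$. The weights depend only on the level, so $\iota\le b^{-\ell/2}W\le Ca/m$.

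An $(A,B)$-flattening consists of constant submatrices indexed by $(k_A,k_B)$, each of norm at most $Cb^{(1/2-\alpha)|k|}$. Its norm is at most that of the matrix formed by these norms. That matrix has row sums at most $CN^{1/2-\alpha}m^{|B|-1}$ and column sums at most $CN^{1/2-\alpha}m^{|A|-1}$. Since $|A|+|B|=s$, the Schur test gives $\rho^2\le Ca^2/m$.

Theorem 7 yields $\delta(S_{\mathcal R})\le Cam^{-1/2}$. By (5), $\mathcal D_m(f)\le C\sqrt{\ell/m}$. This proves (b) and the rate in (a).

**The general case of (a).** For each $u$ with $|u|=s$, choose a bounded $\tilde g_u$ within $\epsilon$ of $g_u$ in $L^2$, with the $\tilde g_u$ not all zero. Let $J$ be the operator taking a function of one variable to its mean-zero antiderivative. Put $\tilde f=\sum_{|u|=s}J^{\otimes u}\tilde g_u$.

The functions $g_u$ associated with $\tilde f$ are $\tilde g_u$ for $|u|=s$, and zero otherwise. So the bounded case gives $\delta(S(\tilde f))=o(a)$. By (3) and (7), $\limsup\|S(f-\tilde f)\|_2/a\le C\epsilon$. Apply (5) and let $\epsilon\to0$. ∎

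## 5. Jumps and kinks: proof of Theorem 2

Put $h=N^{-1/d}$ and $a^2=Nh^{2r+1}=h^{2r+1-d}$. Define finite measures on the open cube by

$$V_j=\sum_{|u|=r,\ j\notin u}|D_j\partial^uf| ,$$

where $D_j$ is the distributional derivative. The slicing theorem [AFP, §3.11] says that, for $g\in BV$, the measure $|D_jg|$ is the integral of the variation measures of $g$ on lines in direction $j$. Thus the projection of $V_j$ that forgets $x_j$ has a density $\theta_j\in L^1$. Under the last hypothesis of (b), $\theta_j$ is bounded.

### 5.1 The upper bound

Let $R$ be a cell with side lengths $h_i$. For $x\in R$,

$$f_R(x)=\int_Rf(y)\prod_i\psi_i(y_i)\,dy,\qquad |\psi_i|\le b/h_i .$$

For active $i$, the function $\psi_i$ has an antiderivative that is bounded by $1$ and vanishes at both ends of $R_i$. Let $u$ be a set of active coordinates, and let $j\notin u$ be active. Integrating by parts along lines gives

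$$\|f_R\|_\infty\le C\prod_{i\in u}h_i\quad(|u|\le r),\qquad \|f_R\|_\infty\le C\frac{V_j(R)}{|R|}\prod_{i\in u\cup\{j\}}h_i\quad(|u|=r).\tag{9}$$

The first bound does not require such a $j$ to exist.

Let $\Sigma_q$ be the sum of the $q$ largest entries of $k$. The first bound gives $\|f_k\|_\infty\le Cb^{-\Sigma_r}$. The second gives $\|f_k\|_1\le Cb^{-\Sigma_{r+1}}$ when more than $r$ coordinates are active. Otherwise $\Sigma_{r+1}=\Sigma_r$, and this estimate follows from the first. Hence

$$\|f_k\|_2^2\le Cb^{-\Sigma_r-\Sigma_{r+1}} .$$

Order the entries as $k_{(1)}\ge\dots\ge k_{(d)}$. Then

$$\Sigma_q-\frac{q|k|}d=\frac1d\sum_{i\le q<i'}(k_{(i)}-k_{(i')}).$$

This is nonnegative, and it is at least $(k_{(1)}-k_{(d)})/d$ when $1\le q\le d-1$. Since $d\ge2$, one of $r,r+1$ lies in that range. Put $L(k)=\max_j|k_j-m/d|$. We obtain

$$\|f_k\|_2^2\le Ch^{2r+1}b^{-L(k)/d}\qquad\text{for }|k|>m-t .$$

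Summing in (3) proves (a). If $\mathcal R$ is the set of cells with $L(k)\le L$, the same summation gives

$$\|S(f)-S_{\mathcal R}\|_2\le Cab^{-L/(4d)} .\tag{10}$$

### 5.2 Normal approximation

Let $1\le L\le m/(4d)$ and $\ell=\lfloor m/(2d)\rfloor$. For large $m$ we have $d\ell\le m-t$, and the cells of $\mathcal R$ are $\ell$-deep with all coordinates active. Take $w(R)=\|f_R\|_\infty$. Write $C_L$ for quantities bounded by $Cb^{CL}$.

There are at most $C_L$ levels in $\mathcal R$, and all side lengths are within a factor $C_L$ of $h$. By (9), for every $j$,

$$w(R)\le C_Lh^r\min\{1,h^{1-d}V_j(R)\},\qquad w(R)^2\le C_La^2V_j(R).\tag{11}$$

Thus $W^2\le C_La^2$.

For $M\ge1$, put $\varepsilon(M)=\sum_j\int_{\theta_j>M}\theta_j$. This tends to $0$ as $M\to\infty$. To bound the weight in a slab $\{x_j\in I\}$, use (11) with an index $j'\ne j$. The result is

$$\iota^2\le C_La^2\big(Mb^{-\ell}+\varepsilon(M)\big).$$

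To bound $\rho$, it suffices to treat one level $k$ at a time. Split $V_j=V_j'+V_j''$, where $V_j'$ is the restriction to the lines on which $\theta_j\le M$. Then $w\le w'+w''$, where

$$w'(R)=C_Lh^{r+1-d}\min_jV_j'(R),\qquad w''(R)=C_Lh^r\min\Big\{1,h^{1-d}\sum_jV_j''(R)\Big\}.$$

The second array satisfies $\sum_Rw''(R)^2\le C_La^2\varepsilon(M)$, which also bounds its squared operator norms.

For the first array, take a partition $[d]=A\cup B$ into nonempty sets. Fix $R_B$ and choose $j\in A$. Then

$$\sum_{R_A}V_j'(R)\le M|R_B|\le C_LMh^{|B|}.$$

Choosing $j\in B$ gives the analogous bound with $A$ and $B$ exchanged. By the Schur test, the squared operator norm of $w'$ is at most

$$C_Lh^{2(r+1-d)}M^2h^d=C_La^2M^2h .$$

We conclude that $\rho^2,\iota^2\le C_La^2(M^2h^{1/2}+\varepsilon(M))$. Since $\delta(S_{\mathcal R})\le2\sigma$ and $\rho\le W$, Theorem 7 implies $\delta(S_{\mathcal R})^2\le C(\rho^{1/2}+\iota^{1/2})W^{3/2}$. With (5) and (10), this gives

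$$\delta(S(f))/a\le Cb^{-L/(4d)}+C_L\big(M^2h^{1/2}+\varepsilon(M)\big)^{1/8}.$$

Let $m\to\infty$, then $M\to\infty$, and then $L\to\infty$. We obtain $\delta(S(f))=o(a)$.

If the $\theta_j$ are bounded, fix $M$ with $\varepsilon(M)=0$ and take $L$ to be a sufficiently small multiple of $m$. Then $\delta(S(f))\le CaN^{-c}$. To complete (b), it remains to show that $\operatorname{Var}S(f)\ge ca^2$.

### 5.3 The lower bound

By countable subadditivity, there are $\Lambda\ge1$ and a set $O'\subseteq O$ of positive outer measure $\mathcal H^{d-1}$ on which $|\beta|\ge1/\Lambda$ and $1/\Lambda\le|\zeta_j|\le\Lambda$ for all $j$. Fix an integer $L$ with $b^L\ge2b\Lambda^2$.

By Lemma 6(ii), there is a level $k=(q+L,q,\dots,q)$ with $q=m/d+O(1)$ and $\Gamma_k\ge1$. Put $\eta=b^{1-q}\asymp h$.

Fix $x\in O'$, and use coordinates $y$ in which points of the cube are written $x+\eta y$. Cells of level $k$ then have sides $(b^{-L},1,\dots,1)$. After reflections, we may assume that all $\zeta_j>0$. Start from the cell containing $x$ and move in direction $1$. Within a bounded distance we reach a cell $R$ whose top corner $y^*$ satisfies

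$$\zeta_1b^{-L}\le\zeta\cdot y^*\le2\zeta_1b^{-L}.$$

For a function $g$, let $\mathcal Ag$ be the $d$-fold alternating difference of its averages over the $2^d$ children of $R$ nearest to $y^*$. The functional $\mathcal A$ annihilates functions that are constant in one direction on $R$. In particular, it annihilates polynomials of degree less than $d$, and $\mathcal Af=\mathcal Af_R$.

Consider the profile $(\zeta\cdot y)_+^r$. For $j\ge2$ we have $\zeta\cdot y^*\le\zeta_j/b$. So the profile vanishes on each child that is not topmost in all the directions $2,\dots,d$. Its alternating difference is therefore the average, over the top child, of

$$(\zeta\cdot y)_+^r-(\zeta\cdot y-\zeta_1b^{-L-1})_+^r .$$

This expression is nonnegative. It is positive where $0<\zeta\cdot y<\zeta_1b^{-L-1}$, which is a set of positive measure in the top child. The average is continuous in $(\zeta,\zeta\cdot y^*)$, and this pair ranges over a compact set. So the average is at least some $c>0$.

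By the definition of an oblique point, $\|f_R\|_\infty\ge c\eta^r$ whenever $\eta<\eta_0(x)$. Shrink $O'$, keeping its outer measure positive, so that one value of $\eta_0$ works for all its points.

Balls of radius $C\eta$ around the cells with $\|f_R\|_\infty\ge c\eta^r$ now cover $O'$. A set of positive Hausdorff measure has positive Hausdorff content, so there are at least $c\eta^{1-d}$ such cells. Hence

$$\|f_k\|_2^2\ge c\,\eta^{1-d}\eta^{2r}\eta^d\ge ch^{2r+1}.$$

Lemma 6(i) gives $\operatorname{Var}S(f)\ge ca^2$, which completes (b).

### 5.4 Proof of (c)

At $\mathcal H^{d-1}$-almost every $x$, the rescalings $f(x+\eta\,\cdot)$ of a $BV$ function converge in $L^1_{\rm loc}$ to a constant or to a step across a hyperplane. Also, $|Df|$ vanishes on $\mathcal H^{d-1}$-null sets [AFP, Theorem 3.78 and Lemma 3.76].

If $\mathcal H^{d-1}(O)=0$, then for $V_1$-almost every $x$ the limit is constant in some coordinate direction. Fix $L$, and let $R_k(x)$ be the cell of level $k$ containing $x$. At such a point, $\max_{L(k)\le L}w(R_k(x))\to0$. By (2), (11) and dominated convergence,

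$$\mathbb ES_{\mathcal R}^2\le CW^2\le C_La^2\int\max_{L(k)\le L}w(R_k(x))\,dV_1(x)=o(a^2).$$

Now let $L\to\infty$ in (10). ∎

## 6. Quantiles and expected shortfall: proof of Theorem 3

Put $G=\hat F-F$ and $D=\hat v-v$. Fix a small $\eta\in(0,1)$ with $\eta':=(\lambda+4)\eta\le\lambda/2$. Choose $z_0>0$ such that

$$|F(v+z)-p-\lambda z|\le\eta|z|\qquad\text{for }|z|\le2z_0 .$$

Assume $N\ge1/z_0$. Constants in this section may depend on $\eta$.

**Local increments.** Let $\mathcal Z$ consist of the points $\pm(1+\eta)^i/N$, $i\ge0$, that lie in $[-2z_0,2z_0]$. For $z\in\mathcal Z$, the increment $H(z)=G(v+z)-G(v)$ equals $\pm S(1_A)/N$ for a set $A$ of measure at most $C|z|$. Since $N|z|\ge1$, Lemma 5 gives $\mathbb E|H(z)|^{10}\le C(|z|/N)^5$. Therefore

$$\mathbb E\big[H(z)^4\,1\{|H(z)|>\eta|z|\}\big]\le CN^{-4}(N|z|)^{-1}.$$

Summing over the geometric grid shows that

$$\Xi=\max_{z\in\mathcal Z}\big(|H(z)|-\eta|z|\big)_++\frac{\lambda+2}N\qquad\text{satisfies}\qquad\|\Xi\|_4\le\frac CN .$$

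Every $z\in[-z_0,z_0]$ lies between two points of $\mathcal Z\cup\{0\}$ that are within $\eta|z|+1/N$ of it. Monotonicity of $\hat F$ then gives

$$|\hat F(v+z)-\hat F(v)-\lambda z|\le\eta'|z|+\Xi\qquad\text{for }|z|\le z_0 .$$

We have $\hat F(\hat v-)\le p\le\hat F(\hat v)$. On the event $\mathcal E=\{|D|<z_0\}$, it follows that $|\lambda D+G(v)|\le\eta'|D|+\Xi$. Hence, on $\mathcal E$,

$$|D|\le\frac2\lambda\big(|G(v)|+\Xi\big),\qquad |\lambda D+G(v)|\le\frac{2\eta'}\lambda|G(v)|+2\Xi .\tag{12}$$

**Tails.** Let $z\ge z_0$. If $|D|\ge z$, then at least one of $|G(v\pm z/2)|$ is at least $(\lambda-\eta)z_0/2$. Apply Lemma 5 with $q=8$ to the indicators of $\{\phi\le v-z/2\}$ and $\{\phi>v+z/2\}$. Markov's inequality gives

$$\mathbb P(|D|\ge z)\le CN^{-4}\,\mathbb P(|X-v|\ge z/2).$$

Since $\mathbb EX^2<\infty$, integration yields

$$\mathbb P(\mathcal E^c)+\mathbb E[D^21_{\mathcal E^c}]\le CN^{-4}.\tag{13}$$

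As $|G|\le1$ and $\eta$ can be arbitrarily small, (12) and (13) prove (1). By (3), $\|G(v)\|_2^2=o(1/N)$. Hence $\mathbb ED^2=o(1/N)$.

**Expected shortfall.** Let $g=(v-\phi)_+$. The derivative of $z\mapsto N^{-1}\sum_i(z-\phi(x_i))_+$ is $\hat F(z)$ almost everywhere. Therefore

$$\hat e-e=-\frac{S(g)}{pN}+B,\qquad B=\frac1p\int_v^{\hat v}\big(p-\hat F(z)\big)\,dz .$$

This is the decomposition used in [SH, HW2]. Between $v$ and $\hat v$ we have $|p-\hat F|\le|G(v)|$, so $|B|\le|D||G(v)|/p$. By (12) and (13),

$$\|B\|_2\le C\big(\|G(v)\|_4+1/N\big)^2 .\tag{14}$$

Lemma 5 shows that this is $O(1/N)$. Since $\operatorname{Var}S(g)=o(N)$, part (a) follows.

**Part (b).** Theorem 2(b) with $r=0$ applies to $\chi=1\{\phi\le v\}$. So $G(v)$ is asymptotically normal, and $\|G(v)\|_2\asymp N^{-1/2-1/(2d)}$. This is of larger order than $1/N$, so (1) gives (b).

**Part (c).** Write $\phi=\phi_1-\phi_2$, with $\phi_1,\phi_2$ Lipschitz and convex. Then $g=\max(v+\phi_2,\phi_1)-\phi_1$ is also such a difference. The Hessian of a Lipschitz convex function on the cube is a positive semidefinite measure whose trace has finite mass. Thus $g\in\mathcal B_1$. By Theorem 2(b), $S(g)/N$ is asymptotically normal, with standard deviation of order $N^{-1/2-3/(2d)}$.

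It remains to bound $B$. Let $\chi'$ be $\chi$ minus its averages on the $b$-adic cubes of side $b^{-\lfloor(m-t)/d\rfloor}$. Then $S(\chi')=S(\chi)$ and $|\chi'|\le1$. The Poincaré inequality for $BV$ functions gives $\|\chi'\|_1\le CN^{-1/d}$. Lemma 5 now gives $\|G(v)\|_4^2\le CN^{-1-1/d}$. By (14) and $d\ge2$,

$$\|B\|_2=O(N^{-1-1/d})=o(N^{-1/2-3/(2d)}).$$

This proves (c). ∎

## 7. Limits of the results

**Homogeneity cannot simply be dropped.** Let $b=2$ and $d=1$. Take the multiples of $2/N$ in $[0,\frac12)$, each twice, and the multiples of $1/N$ in $[\frac12,1)$, each once. This is a $(1,m,1)$-net. Let $f(x)=x^2$, and condition on the half $H$ to which the scramble sends $[0,\frac12)$. By Lindeberg's theorem, $\sqrt N\,S(f)$ converges to a centred normal law with variance

$$\frac1{12}\Big(8\int_Hf'^2+\int_{H^c}f'^2\Big).$$

This variance depends on $H$. The unconditional limit is therefore a mixture of two different normal laws.

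**Boundedness of $f$ is not enough.** Take digital $(0,m,2)$-nets in base $2$ with $m=2n+1$, and put $g_n(x,y)=(-1)^{x^{(n+1)}+y^{(n+1)}}$. The first $n+1$ digits of the two coordinates of the net fill a hyperplane in $\mathbb F_2^{m+1}$. By the net property, its equation involves both last digits. Expanding the indicator of this hyperplane in characters gives $S(g_n)=2A_1A_2$, where $A_1,A_2$ are independent sums of $2^n$ independent random signs.

Now let $f=\sum_{i\ge1}g_i/i!$. The terms with $i<n$ are integrated exactly, and those with $i>n$ are negligible by (3). Along odd $m$, the standardized error therefore converges to a product of two independent standard normal variables. Such products are what the term $\rho$ in Theorem 7 excludes.

**Scope.** The results concern fixed $b,t,d$, sample sizes $b^m$, and nested uniform scrambling. They do not assert normality for linear matrix scrambling, or for discontinuous integrands with no oblique points. The variance orders in Theorems 1, 2(b) and 3(b,c) are exact. We do not claim that the Wasserstein rates are optimal.

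## References

- [AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.
- [B] D. L. Burkholder, Martingale transforms, *Ann. Math. Statist.* 37 (1966).
- [BM] K. Basu, R. Mukherjee, Asymptotic normality of scrambled geometric net quadrature, arXiv:1601.05842.
- [CGS] L. H. Y. Chen, L. Goldstein, Q.-M. Shao, *Normal Approximation by Stein's Method*, Springer, 2011.
- [D] J. Dick, Higher order scrambled digital nets achieve the optimal rate of the root mean square error for smooth integrands, *Ann. Statist.* 39 (2011); erratum at arXiv:1007.0842.
- [dJ] P. de Jong, A central limit theorem for generalized multilinear forms, *J. Multivariate Anal.* 34 (1990).
- [HW1] Z. He, X. Wang, On the convergence rate of randomized quasi-Monte Carlo for discontinuous functions, *SIAM J. Numer. Anal.* 53 (2015).
- [HW2] Z. He, X. Wang, Convergence analysis of quasi-Monte Carlo sampling for quantile and expected shortfall, arXiv:1706.00540.
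- [HZ] Z. He, L. Zhu, Asymptotic normality of extensible grid sampling, arXiv:1705.03181.
- [L] W.-L. Loh, On the asymptotic distribution of scrambled net quadrature, *Ann. Statist.* 31 (2003).
- [LNOT] P. L'Ecuyer, M. K. Nakayama, A. B. Owen, B. Tuffin, Confidence intervals for randomized quasi-Monte Carlo estimators, *Proc. Winter Simulation Conference*, 2023.
- [NPR] I. Nourdin, G. Peccati, G. Reinert, Invariance principles for homogeneous sums: universality of Gaussian Wiener chaos, *Ann. Probab.* 38 (2010).
- [NT] M. K. Nakayama, B. Tuffin, Sufficient conditions for a central limit theorem to assess the error of randomized quasi-Monte Carlo methods, *Proc. Winter Simulation Conference*, 2021.
- [O1] A. B. Owen, Randomly permuted $(t,m,s)$-nets and $(t,s)$-sequences, in *Monte Carlo and Quasi-Monte Carlo Methods in Scientific Computing*, Springer, 1995.
- [O2] A. B. Owen, Monte Carlo variance of scrambled net quadrature, *SIAM J. Numer. Anal.* 34 (1997).
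- [O3] A. B. Owen, Scrambled net variance for integrals of smooth functions, *Ann. Statist.* 25 (1997).
- [O4] A. B. Owen, Local antithetic sampling with scrambled nets, *Ann. Statist.* 36 (2008).
- [O5] A. B. Owen, Error estimation for quasi-Monte Carlo, arXiv:2501.00150.
- [OR] A. B. Owen, D. Rudolf, A strong law of large numbers for scrambled net integration, arXiv:2002.07859.
- [P] Z. Pan, Quasi-Monte Carlo confidence intervals using quantiles of randomized nets, arXiv:2504.19138.
- [SH] L. Sun, L. J. Hong, Asymptotic representations for importance-sampling estimators of value-at-risk and conditional value-at-risk, *Oper. Res. Lett.* 38 (2010).
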